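\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbf E}
\newcommand\ind{\mathbf 1}
\newcommand\PX{\mathcal P_\alpha X}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Poisson microballs: a short proof]{Poisson microballs: a short proof of the self-similarity and X-ray theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random balls, Poisson random measure, X-ray transform, local asymptotic self-similarity, fractional Brownian motion.}
\subjclass[2020]{60G60, 60G18, 60G55, 60D05, 44A12}

\begin{abstract}
Bierm\'e and Estrade determined the local self-similarity indices, in covariance and in law, of the field that counts the Poisson microballs covering a point, and of its windowed X-ray transforms. We give a short proof of their theorems for the fractional, multifractional and star models. The increment kernel has constant sign along each ray, so the square integral of its X-ray transform can be computed exactly by Tonelli's theorem. A single rescaled integral then gives the tangent covariance and the Gaussian limit by dominated convergence, and the sharpness of both indices by Fatou's lemma. We also correct the value of the X-ray index for windows that vanish on an interval.
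\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main results of Bierm\'e and Estrade \cite{BE} on the microball model. In that model, balls with center $\xi\in\R^d$ and radius $r<1$ form a Poisson process of intensity $r^{2h(\xi)-d-1}d\xi\,dr$, and $X(x)$ is the number of balls that cover $x$. The field represents the density of a heterogeneous medium, and its weighted integrals along parallel lines represent a radiograph. The problem is to read the exponent $h$ from the small-scale behavior of either one.

The construction goes back to the micropulses of Cioczek-Georges and Mandelbrot \cite{CM} and is related to Takenaka's representation of self-similar fields by balls \cite{Tak}. For Gaussian fields, local asymptotic self-similarity (lass) was introduced in \cite{BJR}, and the effect of line integrals on regularity was studied in \cite{BoE}. Scaling limits of stationary random balls are treated in \cite{KLNS,BEK,BD}, and the associated Poisson field with fractional Brownian covariance in \cite{BDE}. These papers on stationary models do not let the exponent depend on the center. The journal version of \cite{BE} is \cite{BE2}; our numbering and comparisons refer to \cite{BE}, the only version we have compared in detail.

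For a square integrable field $Y$, put $\widetilde Y=Y-\E Y$ and $\Delta_{x_0}Y(x)=Y(x_0+x)-Y(x_0)$. All limits in $\lambda$ are taken as $\lambda\to0^+$. The two indices of \cite{BE} are the following.

\begin{defn}
The fdd-lass index $H_{fdd}(Y,x_0)$ is the supremum of those $H$ for which $\lambda^{-H}\Delta_{x_0}\widetilde Y(\lambda\,\cdot)$ tends to $0$ in the sense of finite dimensional distributions (fdd).
\end{defn}

\begin{defn}
The cov-lass index $H_{cov}(Y,x_0)$ is the supremum of those $H$ for which the covariance function of $\lambda^{-H}\Delta_{x_0}Y(\lambda\,\cdot)$ tends to $0$ pointwise.
\end{defn}

Both conditions get stronger as $H$ increases, and $H_{cov}\le H_{fdd}$ by Chebyshev's inequality.

\medskip
The simplifications are the following.

\noindent-- The X-ray kernel is a difference of chord lengths. In \cite[Lemmas 2.4 and 2.5]{BE} it is controlled by estimates on differences of square roots. We use only its sign and obtain an identity (Lemma \ref{lem:G}).

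\noindent-- One pointwise inequality (Lemma \ref{lem:freeze}) controls the variation of $h$, for the field and for its transform. It replaces the splitting into three regions in \cite[Section 5]{BE}.

\noindent-- One formula, \eqref{eq:master}, gives all the limits and both indices of the X-ray transform. No proof needs to distinguish whether $h$ is minimal on a null set.

\medskip
Several ingredients are not new. The changes of variables, the comparison with a frozen exponent, the reduction of the fdd index of $X$ to the behavior of its mean, and the use of a discrete Laplacian for the star model all come from \cite{BE}. Lemma \ref{lem:psi} is the classical ball representation of the fractional Brownian covariance \cite{Tak,BE,BDE}. The computation in Lemma \ref{lem:G} is akin to the expression of the covariance of random balls fields as a Riesz energy in \cite{BEK}. None of these works is used as a black box: besides elementary integration theory, we need only the Poisson formulas \eqref{eq:poisson} and L\'evy's continuity theorem.

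Section 2 contains the model and three lemmas. The theorems are stated in Section 3, and Section 4 comments on the hypotheses. The covariance statements are proved in Section \ref{sec:cov} and the statements in law in Section \ref{sec:fdd}.

\section{The microball model and its X-ray transforms}

\subsection{The microball model}

Let $h:\R^d\to(0,1/2)$ be measurable. As in \cite[Definition 2.1]{BE}, it is bounded away from $0$; we put $h_*=\inf h>0$. For $0<a<1/2$, define on $\R^d\times(0,\infty)$ the measures
$$
d\nu=r^{2h(\xi)-d-1}\ind_{r<1}\,d\xi\,dr,\qquad d\mu_a=r^{2a-d-1}\,d\xi\,dr .
$$
Let $N$ be a Poisson random measure with intensity $\nu$. For real $f,g\in L^1(\nu)\cap L^2(\nu)$, the integral $N(f)=\int f\,dN$ satisfies \cite[Chapter 3]{King}
\begin{equation}\label{eq:poisson}
\begin{gathered}
\E N(f)=\int f\,d\nu,\qquad \Cov(N(f),N(g))=\int fg\,d\nu,\\
\E\, e^{i(N(f)-\E N(f))}=\exp\int(e^{if}-1-if)\,d\nu .
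\end{gathered}
\end{equation}
Put $\chi_x(\xi,r)=\ind_{|x-\xi|<r}$ and $\psi_x=\chi_x-\chi_0$. Note that $\int\chi_x\,d\nu\le C\int_0^1r^{2h_*-1}dr<\infty$, uniformly in $x$.

\begin{defn}
The microball model with index $h$ is the field $X(x)=N(\chi_x)$, $x\in\R^d$.
\end{defn}

We write $B^H$ for fractional Brownian motion of index $H$, that is, the centered Gaussian field with covariance
$$K_H(x,x')=\tfrac12\big(|x|^{2H}+|x'|^{2H}-|x-x'|^{2H}\big).$$

\begin{lem}\label{lem:psi}
For $0<a<1/2$ there is $c_a\in(0,\infty)$ such that
$$
\int|\psi_x|\,d\mu_a=c_a|x|^{2a},\qquad \int\psi_x\psi_{x'}\,d\mu_a=c_aK_a(x,x').
$$
\end{lem}

\begin{proof}
If $|x|=1$, then $\int|\psi_x(\xi,r)|\,d\xi$ is the volume of $B(x,r)\triangle B(0,r)$. It is positive and at most $C\min(r^d,r^{d-1})$, hence integrable against $r^{2a-d-1}dr$. Rotation and scaling give the first formula. The second follows by polarization, since $(\psi_x-\psi_{x'})^2$ is a translate of $|\psi_{x-x'}|$.
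\end{proof}

\subsection{X-ray transform}

Let $d\ge2$ and $\alpha\in S^{d-1}$. A \emph{window} is a continuous function $\rho:\R\to\R$, not identically zero, that decays faster than every power.

\begin{defn}
The windowed X-ray transform of $X$ in the direction $\alpha$ is the field
$$\PX(y)=N\Big(\int_\R\rho(p)\chi_{y+p\alpha}\,dp\Big),\qquad y\in\alpha^\perp .$$
\end{defn}

The kernel is bounded and $\nu$-integrable, so \eqref{eq:poisson} applies. We decompose points of $\R^d$ as $\xi=\gamma+t\alpha$ with $\gamma\in\alpha^\perp$. Then $\Delta_0\PX(y)=N(g_y)$, where
$$
g_y(\gamma+t\alpha,r)=\int_\R\rho(t+q)\,\psi_y(\gamma-q\alpha,r)\,dq .
$$
Let $G_y(\gamma,r)$ be the same integral with $\rho$ replaced by $1$, and let $d\mu_a^\perp=r^{2a-d-1}d\gamma\,dr$ on $\alpha^\perp\times(0,\infty)$. For $y\in\alpha^\perp$,
$$
\psi_y(\gamma-q\alpha,r)=\ind_{|\gamma-y|^2+q^2<r^2}-\ind_{|\gamma|^2+q^2<r^2}.
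$$
This vanishes unless $|q|<r$ and $|\gamma|<r+|y|$. Where it does not vanish, it has the sign of $|\gamma|-|\gamma-y|$, \emph{which does not depend on $q$}. In particular
\begin{equation}\label{eq:dom}
|g_y(\gamma+t\alpha,r)|\le\rho^*(t)\,|G_y(\gamma,r)|\qquad(r<1),
\end{equation}
where $\rho^*(t)=\max_{|q|\le1}|\rho(t+q)|$ is bounded and square integrable.

\begin{lem}\label{lem:G}
For $0<a<1/2$ and $y,y'\in\alpha^\perp$,
$$
\int G_yG_{y'}\,d\mu_a^\perp=c_a'K_{a+1/2}(y,y'),
$$
where $c_a'=c_a\int_\R\big((1+u^2)^a-|u|^{2a}\big)\,du\in(0,\infty)$.
\end{lem}

\begin{proof}
By the sign property, $G_y(\gamma,r)^2$ is the integral over $(q,u)\in\R^2$ of the nonnegative function $\psi_y(\gamma-q\alpha,r)\,\psi_y(\gamma-q\alpha-u\alpha,r)$. Put $\xi=\gamma-q\alpha$ and note that $\psi_y(\xi-u\alpha,r)=(\psi_{y+u\alpha}-\psi_{u\alpha})(\xi,r)$. Tonelli's theorem and Lemma \ref{lem:psi} give
\begin{align*}
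\int G_y^2\,d\mu_a^\perp&=\int_\R du\int\psi_y\,(\psi_{y+u\alpha}-\psi_{u\alpha})\,d\mu_a\\
&=c_a\int_\R\big((|y|^2+u^2)^a-|u|^{2a}\big)\,du=c_a'|y|^{2a+1}.
\end{align*}
The constant is finite because the last integrand is $O(|u|^{2a-2})$ at infinity. Since $G_y-G_{y'}$ is a translate of $G_{y-y'}$, polarization ends the proof.
\end{proof}

\subsection{Freezing the exponent}

\begin{lem}\label{lem:freeze}
Let $0<\eps\le h_*$ and $\eps<\sigma<1$. For $|z|\le1$ put $v=r+|z|$ and $W_z(r)=r^\eps v^{\sigma-\eps}$.

\noindent{\rm(i)} Let $0<r<1$, $0<\beta\le1$ and $a,b\in[h_*,1/2]$. If $|a-b|\le Lv^\beta$ and $\sigma+\eps\le2a+\beta$, then
$$|r^{2a}-r^{2b}|\le C(L,\beta,\eps)\,W_z(r).$$

\noindent{\rm(ii)} With $z\in\alpha^\perp$ in the second inequality,
$$
\int|\psi_z|\,W_z\,\frac{d\xi\,dr}{r^{d+1}}\le C|z|^\sigma,\qquad
\int G_z^2\,W_z\,\frac{d\gamma\,dr}{r^{d+1}}\le C|z|^{1+\sigma}.
$$
\end{lem}

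\begin{proof}
(i) Let $c=\min(a,b)\ge\eps$. The mean value theorem, $|\ln r|\le r^{-\eps}/\eps$ and $r\le v$ give
$$
|r^{2a}-r^{2b}|\le2Lv^\beta|\ln r|\,r^{2c}\le\frac{2L}{\eps}\,r^\eps\,v^{2c+\beta-2\eps}.
$$
As $v\le2$, we have $v^{2c-2a}\le\exp(2Lv^\beta|\ln v|)\le C$ and $v^{2a+\beta-2\eps}\le4v^{\sigma-\eps}$.

(ii) Use $W_z(r)\le r^\sigma+|z|^{\sigma-\eps}r^\eps$, and apply Lemmas \ref{lem:psi} and \ref{lem:G} with $a=\sigma/2$ and $a=\eps/2$.
\end{proof}

\section{Lass properties}

The three theorems below are Theorems 3.1, 3.4 and 3.6 of \cite{BE}, with explicit constants. Statements about $\PX$ assume $d\ge2$, and hold for every direction $\alpha$ and every window $\rho$.

\subsection{The fractional model}

\begin{thm}\label{thm:frac}
Let $d\ge1$ and $h\equiv m\in(0,1/2)$.
\begin{itemize}
\item For every $x_0$, $H_{cov}(X,x_0)=m$ and $H_{fdd}(X,x_0)=+\infty$. The covariance of $\lambda^{-m}\Delta_{x_0}X(\lambda\,\cdot)$ tends to $c_mK_m$.
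\item At every $y_0\in\alpha^\perp$, both indices of $\PX$ equal $m+1/2$. The covariance and the fdd of $\lambda^{-m-1/2}\Delta_{y_0}\widetilde{\PX}(\lambda\,\cdot)$ tend to those of $(c_m'\int\rho^2)^{1/2}B^{m+1/2}$.
\end{itemize}
\end{thm}

\subsection{The multifractional model}

\subsubsection{The smooth case}
Let $0<\beta\le1$. We say that $h$ is $\beta$-Lipschitz if $|h(x)-h(x')|\le L|x-x'|^\beta$ whenever $|x-x'|\le1$. As $h$ is bounded, we may assume that this holds for all $x,x'$. For $y_0\in\alpha^\perp$ put
$$
m_\rho=\inf\{h(y_0+t\alpha):\rho(t)\neq0\},\qquad
\kappa=\int_\R\rho(t)^2\,\ind_{h(y_0+t\alpha)=m_\rho}\,dt .
$$

\begin{thm}\label{thm:smooth}
Let $d\ge1$ and let $h$ be $\beta$-Lipschitz on $\R^d$.
\begin{itemize}
\item For every $x_0$, $H_{cov}(X,x_0)=h(x_0)$ and
$$H_{fdd}(X,x_0)\ge\min(1,\beta+2h(x_0)).$$
The covariance of $\lambda^{-h(x_0)}\Delta_{x_0}X(\lambda\,\cdot)$ tends to $c_{h(x_0)}K_{h(x_0)}$.
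\item At every $y_0\in\alpha^\perp$, both indices of $\PX$ equal $m_\rho+1/2$. The covariance and the fdd of $\lambda^{-m_\rho-1/2}\Delta_{y_0}\widetilde{\PX}(\lambda\,\cdot)$ tend to those of $(\kappa c_{m_\rho}')^{1/2}B^{m_\rho+1/2}$.
\end{itemize}
\end{thm}

\subsubsection{The singular case}
Let $d\ge2$ and let $h$ be an even, nonconstant, $\beta$-Lipschitz function on $S^{d-1}$ with values in $(0,1/2)$. Extend it by $h(\xi)=h(\xi/|\xi|)$, and put $m=\min h$ and $h(0)=m$. The field $X$ is then called the \emph{star model}. Since $\big|\xi/|\xi|-x/|x|\big|\le2|\xi-x|/|x|$,
\begin{equation}\label{eq:star}
|h(\xi)-h(x)|\le L\big(|\xi-x|/|x|\big)^\beta\qquad(x\ne0).
\end{equation}
Define
$$
\gamma_m(x,x')=\int\ind_{h(\xi)=m}\,\psi_x\psi_{x'}\,d\mu_m,\qquad
Z_m(x)=-\int\ind_{h(\xi)=m}\,\psi_x\,d\mu_m .
$$
By scaling, $Z_m(x)=|x|^{2m}Z_m(x/|x|)$, which is the form given in \cite{BE}.

\begin{thm}\label{thm:star}
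Let $X$ be the star model.
\begin{itemize}
\item $H_{cov}(X,0)=m$ and $H_{fdd}(X,0)=2m$. The covariance of the field $\lambda^{-m}\Delta_0X(\lambda\,\cdot)$ tends to $\gamma_m$, and $\lambda^{-2m}\Delta_0\widetilde X(\lambda\,\cdot)$ tends in fdd to the deterministic field $Z_m$. If $\{h=m\}$ has positive measure, neither limit is identically zero.
\item At $0$, both indices of $\PX$ equal $h(\alpha)+1/2$. The covariance and the fdd of $\lambda^{-h(\alpha)-1/2}\Delta_0\widetilde{\PX}(\lambda\,\cdot)$ tend to those of $(c_{h(\alpha)}'\int\rho^2)^{1/2}B^{h(\alpha)+1/2}$.
\end{itemize}
\end{thm}

\subsection{Comparison with the original statements}

In \cite[Theorem 3.4]{BE}, the place of $m_\rho$ is taken by $m(\alpha,y_0)=\inf_{t\in\R}h(y_0+t\alpha)$. If $\rho$ has no zeros, the two numbers agree, and $\kappa>0$ exactly when the infimum is attained on a set of positive measure, which is the condition given there. For a general window, Theorem \ref{thm:smooth} shows that the index stated in \cite{BE} is correct if and only if $m_\rho=m(\alpha,y_0)$. This fails, for example, when $\rho$ has compact support and $h$ is smaller elsewhere on the line than on that support. The limit under the normalization $\lambda^{-m(\alpha,y_0)-1/2}$ is then zero.

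The $+1/2$ in the normalizing exponents of \cite[Theorems 3.4 and 3.6]{BE} is a misprint for $-1/2$. The lower bound on $H_{fdd}(X,x_0)$ is understood in the wide sense, as in the proof given there.

\section{Conclusion}

The gain of $1/2$ under the X-ray transform comes from the integration in $u$ in Lemma \ref{lem:G}. The regularity of $h$ is needed only to freeze the exponent: the proofs for the smooth case use the Lipschitz bound only when one of the two points is $x_0$, or lies on the line $y_0+\R\alpha$. By \eqref{eq:star}, the conclusions of Theorem \ref{thm:smooth} therefore also hold for the star model at every $x_0\ne0$ and $y_0\ne0$.

\section{Proofs of the cov-lass properties}\label{sec:cov}

Theorem \ref{thm:frac} is a special case of Theorem \ref{thm:smooth}, except for the claim $H_{fdd}=+\infty$, which is proved in Section \ref{ss:fddX}. In the smooth case we translate $h$ so that the base point is $0$. Thus in all cases the increments under study are $N(\psi_x)$ and $N(g_y)$.

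\subsection{The microball model}\label{ss:covX}
\mbox{}

a. \emph{The smooth case.} Let $a=h(0)$ and $2a<\sigma<\min(1,2a+\beta)$. Choose $\eps\in(0,h_*]$ with $\sigma+\eps\le2a+\beta$, and let $|z|\le1$. Where $\psi_z\neq0$ we have $|\xi|<r+|z|$, hence
$$|r^{2h(\xi)}\ind_{r<1}-r^{2a}|\le CW_z(r).$$
Indeed, this is Lemma \ref{lem:freeze}(i) for $r<1$, and $r^{2a}\le r^\sigma\le W_z(r)$ for $r\ge1$. By Lemma \ref{lem:freeze}(ii),
\begin{equation}\label{eq:tv}
\int|\psi_z|\,d|\nu-\mu_a|\le C|z|^\sigma .
\end{equation}
Since $|\psi_{\lambda x'}|\le1$, Lemma \ref{lem:psi} now gives
$$
\Cov\big(\Delta_0X(\lambda x),\Delta_0X(\lambda x')\big)=c_a\lambda^{2a}K_a(x,x')+O(\lambda^\sigma).
$$
This yields the tangent covariance and $H_{cov}(X,0)=a$.

\medskip
b. \emph{The singular case.} Let $F$ be a linear combination of functions $\psi_x$ and $\psi_x\psi_{x'}$, and let $F_\lambda(\xi,r)=F(\xi/\lambda,r/\lambda)$, so that $(\psi_x)_\lambda=\psi_{\lambda x}$. For $0<b<1/2$ we have $F\in L^1(\mu_b)$ and, by homogeneity of $h$,
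\begin{equation}\label{eq:scale}
\lambda^{-2b}\int F_\lambda\,d\nu=\int F\,(\lambda r)^{2h(\xi)-2b}\ind_{\lambda r<1}\,d\mu_b .
\end{equation}
For $b=m$, the weight multiplying $F$ is at most $1$ and tends to $\ind_{h(\xi)=m}$. By dominated convergence,
\begin{equation}\label{eq:starlim}
\lambda^{-2m}\int\psi_{\lambda x}\psi_{\lambda x'}\,d\nu\to\gamma_m(x,x'),\qquad
\lambda^{-2m}\int\psi_{\lambda x}\,d\nu\to-Z_m(x).
\end{equation}
For $b>m$, the weight tends to $+\infty$ on the cone $\{h<b\}$, which has positive measure. If $x\ne0$, then for almost every $\xi$ we have $\psi_x^2=1$ on an interval of radii. So \eqref{eq:scale} with $F=\psi_x^2$ tends to $+\infty$, by Fatou's lemma. Hence $H_{cov}(X,0)=m$. The same observation on $\psi_x^2$ shows that $\gamma_m(x,x)>0$ if $\{h=m\}$ has positive measure.

\subsection{The X-ray transforms}\label{ss:covP}

We treat the two cases together. Let $a=m_\rho$ in the smooth case and $a=h(\alpha)$ in the singular case. In both, put
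$$\bar h(t)=\max(a,h(t\alpha)),\qquad \kappa=\int_\R\rho(t)^2\ind_{h(t\alpha)=a}\,dt.$$
Then $\bar h(t)=h(t\alpha)$ whenever $t\ne0$ and $\rho(t)\ne0$. In the singular case $\bar h\equiv a$ and $\kappa=\int\rho^2$. Let $\bar\nu$ be the measure obtained from $\nu$ by replacing $h(\gamma+t\alpha)$ with $\bar h(t)$.

\medskip
\emph{Step 1: freezing.} We show that, for some $\sigma>2a$,
\begin{equation}\label{eq:tvP}
\int g_z^2\,d|\nu-\bar\nu|\le C|z|^{1+\sigma}\qquad(z\in\alpha^\perp,\ |z|\le1).
\end{equation}
Fix $\theta\in(2a,1)$ and put $\beta'=(1-\theta)\beta$. Choose $\sigma\in(2a,\theta)$ and $\eps\in(0,h_*]$ with $\sigma+\eps\le2a+\beta'$. Let $r<1$, $v=r+|z|$ and $\xi=\gamma+t\alpha$, and suppose that $g_z(\xi,r)\ne0$. Then $|\gamma|<v$, and $\rho(t+q)\ne0$ for some $|q|<v$. We claim that
$$|h(\xi)-\bar h(t)|\le Cv^{\beta'}\qquad\text{if }|t|\ge v^\theta .$$
In the singular case this is \eqref{eq:star} with $x=t\alpha$. In the smooth case $h((t+q)\alpha)\ge a$, so $\bar h(t)$ and $h(\xi)$ both lie within $Lv^\beta$ of $h(t\alpha)$.

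Thus $|r^{2h(\xi)}-r^{2\bar h(t)}|\le CW_z(r)$ for $|t|\ge v^\theta$, by Lemma \ref{lem:freeze}(i) and $\bar h\ge a$. For the remaining $t$, this difference is at most $r^{2h_*}\le r^\eps$. Using \eqref{eq:dom}, we get
$$
\int_\R g_z^2\,\big|r^{2h(\xi)}-r^{2\bar h(t)}\big|\,dt\le C\,G_z^2\,\big(W_z(r)+r^\eps v^\theta\big)\le C'\,G_z^2\,W_z(r).
$$
Lemma \ref{lem:freeze}(ii) now gives \eqref{eq:tvP}.

\medskip
\emph{Step 2: rescaling.} Fix $y_1,\dots,y_n\in\alpha^\perp$ and real numbers $s_1,\dots,s_n$. Put $f_\lambda=\sum_js_jg_{\lambda y_j}$, $G=\sum_js_jG_{y_j}$ and
$$
u_\lambda(t,\gamma,r)=\frac{f_\lambda(\lambda\gamma+t\alpha,\lambda r)}{\lambda}
=\sum_js_j\int_\R\rho(t+\lambda q)\,\psi_{y_j}(\gamma-q\alpha,r)\,dq .
$$
By continuity of $\rho$, $u_\lambda\to\rho(t)G(\gamma,r)$ pointwise. By the sign property, $|u_\lambda|\le\rho^*(t)\sum_j|s_jG_{y_j}|$ when $\lambda r<1$.

Let $\phi:\R\to\mathbb C$ be bounded and continuous, and let $\Phi(s)=s^2\phi(s)$. For $0<b<1/2$, the substitution $(\gamma,r)\mapsto(\lambda\gamma,\lambda r)$ gives
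\begin{multline}\label{eq:master}
\int\Phi(\lambda^{-b-1/2}f_\lambda)\,d\nu\\
=\int_{\lambda r<1}\phi(\lambda^{1/2-b}u_\lambda)\;u_\lambda^2\;(\lambda r)^{2h(\lambda\gamma+t\alpha)-2b}\,dt\,d\mu_b^\perp .
\end{multline}
The same formula holds for $\bar\nu$, with $\bar h(t)$ in the exponent.

\medskip
\emph{Step 3: the case $b=a$.} By \eqref{eq:tvP}, replacing $\nu$ with $\bar\nu$ changes \eqref{eq:master} by $O(\lambda^{\sigma-2a})$. The weight becomes $(\lambda r)^{2\bar h(t)-2a}$, which is at most $1$ and tends to $\ind_{\bar h(t)=a}$. The bound on $u_\lambda$ is in $L^2(dt\,d\mu_a^\perp)$ by Lemma \ref{lem:G}. Dominated convergence and that lemma give
\begin{equation}\label{eq:limit}
\int\Phi(\lambda^{-a-1/2}f_\lambda)\,d\nu\;\longrightarrow\;\phi(0)\,\kappa\,c_a'\sum_{j,k}s_js_kK_{a+1/2}(y_j,y_k).
\end{equation}

\emph{Step 4: the case $a<b<1/2$.} Suppose that $\phi\ge0$ and $\phi(0)>0$, and take $f_\lambda=g_{\lambda y}$ with $y\neq0$. The set
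$$T=\{t\ne0:\rho(t)\ne0,\ h(t\alpha)<b\}$$
is open and nonempty, and $h$ is continuous at $t\alpha$ for $t\in T$. So the integrand in \eqref{eq:master} tends to $+\infty$ on $T\times\{G_y\ne0\}$, which has positive measure by Lemma \ref{lem:G}. By Fatou's lemma,
\begin{equation}\label{eq:blow}
\int\Phi(\lambda^{-b-1/2}g_{\lambda y})\,d\nu\;\longrightarrow\;+\infty .
\end{equation}

Now take $\phi\equiv1$. By polarization, \eqref{eq:limit} gives the tangent covariance $\kappa c_a'K_{a+1/2}$, and so $H_{cov}(\PX,0)\ge a+1/2$. The opposite inequality follows from \eqref{eq:blow}.

\section{Proofs of the fdd-lass properties}\label{sec:fdd}

\subsection{The microball model}\label{ss:fddX}

Put $M(z)=\E\,\Delta_0X(z)=\int\psi_z\,d\nu$. The increment $\Delta_0X(z)$ is zero unless $N$ has a point in $\{\psi_z\ne0\}$. As $\nu\le\mu_{h_*}$, this event has probability at most $c_{h_*}|z|^{2h_*}$. Therefore, for every $H$ and $x$,
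\begin{equation}\label{eq:rare}
\mathbf P\big(\lambda^{-H}\Delta_0\widetilde X(\lambda x)=-\lambda^{-H}M(\lambda x)\big)\longrightarrow1,
\end{equation}
and only the deterministic function $M$ has to be studied.

\medskip
a. \emph{The smooth case.} For each $r$ we have $\int\psi_z(\xi,r)\,d\xi=0$. If $h$ is constant, it follows that $M\equiv0$ and $H_{fdd}(X,0)=+\infty$. In general it follows that $\int\psi_z\,d\mu_a=0$ for $a=h(0)$. Then \eqref{eq:tv} gives $M(z)=O(|z|^\sigma)$ as $z\to0$, for every $\sigma<\min(1,2a+\beta)$. Hence $H_{fdd}(X,0)\ge\min(1,2a+\beta)$.

\medskip
b. \emph{The singular case.} By \eqref{eq:starlim} and \eqref{eq:rare}, $\lambda^{-2m}\Delta_0\widetilde X(\lambda\,\cdot)$ tends to $Z_m$, so $H_{fdd}(X,0)\ge2m$.

For the opposite inequality we use, as in \cite{BE}, the discrete Laplacian
$$Df(x)=\sum_{j=1}^d\big(f(x+e_j)+f(x-e_j)-2f(x)\big),$$
where $(e_j)$ is the standard basis. By Taylor's formula, uniformly in $\tau\in[d-1,d]$,
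$$D|\cdot|^{-\tau}(w)=\tau(\tau+2-d)\,|w|^{-\tau-2}+O(|w|^{-\tau-3})\qquad(|w|\to\infty).$$
Since $\tau(\tau+2-d)\ge1$, there is $R>1$ such that the left side is positive for all these $\tau$ and all $|w|\ge R$.

Let $m<b<\max h$. The cone $\{h>b\}$ is open and nonempty, so it contains a ball $B(x,R)$. Put $F=\sum_j(\psi_{x+e_j}+\psi_{x-e_j}-2\psi_x)$. If $h(\xi)<b$, then $|x-\xi|\ge R$, and with $\tau=d-2h(\xi)$ we have
$$k(\xi):=\int_0^\infty F(\xi,r)\,r^{2h(\xi)-d-1}dr=\frac1\tau\,D|\cdot|^{-\tau}(x-\xi)>0 .$$
In the weight of \eqref{eq:scale}, replace $\ind_{\lambda r<1}$ with $\ind_{h(\xi)<b}$. Wherever these two indicators differ, $(\lambda r)^{2h(\xi)-2b}\le1$. So the integral remains absolutely convergent and changes by at most $\int|F|\,d\mu_b<\infty$. Integrating first in $r$, we obtain
$$
\lambda^{-2b}\int F_\lambda\,d\nu=\int_{h<b}\lambda^{2h(\xi)-2b}\,k(\xi)\,d\xi+O(1)\;\longrightarrow\;+\infty
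$$
by monotone convergence. The left side is a fixed linear combination of the quantities $\lambda^{-2b}M(\lambda x')$ with $x'\in\{x,x\pm e_1,\dots,x\pm e_d\}$, so one of them does not tend to $0$. By \eqref{eq:rare}, $H_{fdd}(X,0)\le2b$. Letting $b\downarrow m$ gives $H_{fdd}(X,0)=2m$.

Finally, $DZ_m(x)=-\int_{h=m}k(\xi)\,d\xi$. This is negative when $\{h=m\}$ has positive measure, so $Z_m$ is then not identically zero.

\subsection{The X-ray transforms}

Keep the notation of Section \ref{ss:covP}, and apply \eqref{eq:limit} to $\Phi(s)=e^{is}-1-is$, for which $\phi(0)=-1/2$. By \eqref{eq:poisson},
\begin{multline*}
\E\exp\Big(i\sum_js_j\lambda^{-a-1/2}\Delta_0\widetilde{\PX}(\lambda y_j)\Big)\\
\longrightarrow\;\exp\Big(-\frac{\kappa c_a'}2\sum_{j,k}s_js_kK_{a+1/2}(y_j,y_k)\Big).
\end{multline*}
This is the fdd convergence to $(\kappa c_a')^{1/2}B^{a+1/2}$, and it implies that $H_{fdd}(\PX,0)\ge a+1/2$.

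Now apply \eqref{eq:blow} to $\Phi(s)=1-\cos s$. For $a<b<1/2$ and $y\ne0$,
$$
\Big|\E\exp\big(i\lambda^{-b-1/2}\Delta_0\widetilde{\PX}(\lambda y)\big)\Big|
=\exp\Big(-\int\Phi(\lambda^{-b-1/2}g_{\lambda y})\,d\nu\Big)\longrightarrow0 .
$$
So these variables do not tend to $0$ in law, and $H_{fdd}(\PX,0)=a+1/2$. This completes the proof of Theorems \ref{thm:frac}, \ref{thm:smooth} and \ref{thm:star}. \qed

\end{document}
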